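\documentclass[11pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\VRep}{VRep}
\DeclareMathOperator{\PG}{PG}
\newcommand{\Sg}[1]{\mathfrak{S}_{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\widehat{\mathsf{Q}}}
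\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\begin{center}
{\large\bf Equivariant Kazhdan--Lusztig polynomials of parallel connections\\ of matroids with a wreath product action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We express the equivariant Kazhdan--Lusztig and inverse Kazhdan--Lusztig polynomials of an arbitrary parallel connection of matroids in terms of its pieces, allowing the group to permute isomorphic pieces. Each polynomial is obtained by applying a fixed linear functional to a tensor product with one factor for each piece, and we prove that these factors are honest representations. When all pieces are triangles, we recover the formulas of Xie, Zhang, and Zhong for thagomizer matroids under the hyperoctahedral group. The proofs rest on an invariant of pointed matroids which is multiplicative under parallel connection. As an application, we construct, over every finite field, representable matroids whose $Z$-polynomials have nonreal zeros. This disproves a conjecture of Proudfoot, Xu, and Young.

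\section{Introduction}

The Kazhdan--Lusztig polynomial $P_M(t)$ of a matroid $M$ was defined by Elias, Proudfoot, and Wakefield~\cite{EPW}. Two companions are the $Z$-polynomial $Z_M(t)$ of Proudfoot, Xu, and Young~\cite{PXY} and the inverse Kazhdan--Lusztig polynomial $Q_M(t)$ of Gao and Xie~\cite{GX}. When a finite group $W$ acts on $M$, all three lift to polynomials $P_M^W(t)$, $Z_M^W(t)$, $Q_M^W(t)$ over the representation ring $\VRep(W)$, by work of Gedeon, Proudfoot, and Young~\cite{GPY} and of Proudfoot~\cite{Pr}. Braden, Huh, Matherne, Proudfoot, and Wang~\cite{BHMPW} proved that the coefficients are honest representations.

One of the few families for which these representations are known is that of the thagomizer matroids $T_n=M(K_{1,1,n})$. Gedeon~\cite{Ge} computed $P_{T_n}(t)$. For the action of $\Sg n$, Xie and Zhang~\cite{XZ19} determined $P$, and Gao, Li, and Xie~\cite{GLX} determined $Q$. Xie, Zhang, and Zhong~\cite[Theorems~1.1 and~1.2]{XZZ} then found both polynomials for the hyperoctahedral group $\Sg2\wr\Sg n$.

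The matroid $T_n$ is the parallel connection of $n$ triangles. For other parallel connections, Braden and Vysogorets~\cite[Theorem~3.2]{BV} compared $P$ with the polynomial of the matroid obtained by deleting the common element, which settles the case of two cycles. Braden, Ferroni, Matherne, and Nepal~\cite{BFMN} computed $Q$ for glued cycles by another deletion formula. To our knowledge, no general formula in terms of the pieces has been given, even for two pieces and the trivial group. We give such a formula for any number of arbitrary pieces, together with the wreath product action.

A \emph{pointed matroid} is a loopless matroid $M$ with a distinguished element $e$. Groups acting on it are required to fix $e$. Put $d(M)=\rk M-1$, and let $\cL_0(M)$ and $\cL_1(M)$ be the sets of flats that avoid $e$ and contain $e$, respectively. Define
\begin{equation}\label{eq:K}
K_M^W(t)=\sum_{i}K_{M,i}^W\,t^i
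:=\sum_{[G]\in\cL_1(M)/W}(-1)^{\rk(M/G)}\Ind_{W_G}^W\bigl(Q_{M|G}^{W_G}(t)\otimes P_{M/G}^{W_G}(t)\bigr),
\end{equation}
where $W_G$ is the stabilizer of $G$. This polynomial has degree at most $d(M)/2$.

We now write $t=xy$ and set $\chi_j=x^j+x^{j-1}y+\cdots+y^j$, with $\chi_{-1}=0$. The $\chi_j$ with $j\ge0$ form a basis of the symmetric polynomials in $x,y$ over $\mathbb Z[t]$. Let $\eps_+$ and $\eps_-$ be the $\VRep(W)[t]$-linear functionals given by
\[
\eps_+(\chi_j)=1,\qquad \eps_-(\chi_j)=(-1)^j\qquad(j\ge0).
\]
To a pointed matroid we attach the following elements of $\VRep(W)[x,y]$:
\begin{align}
L_M^W&:=\sum_i K_{M,i}^W\,t^i\chi_{d(M)-2i},\label{eq:L}\\
\cP_M^W&:=\sum_{[F]\in\cL_0(M)/W}\Ind_{W_F}^W\bigl(P_{M|F}^{W_F}(t)\otimes L_{M/F}^{W_F}\bigr),\label{eq:cP}\\
\cQ_M^W&:=\sum_{[G]\in\cL_1(M)/W}\Ind_{W_G}^W\bigl(L_{M|G}^{W_G}\otimes Q_{M/G}^{W_G}(t)\bigr).\label{eq:cQ}
\end{align}
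Tensor powers will be taken with the Koszul sign rule, so that exchanging two odd factors introduces a sign. In $\cP_M^W$, a term of total degree $j$ in $x,y$ has parity $j$. In $\cQ_M^W$, every term has parity $d(M)$.

Our first main result concerns the Kazhdan--Lusztig polynomial.

\begin{thm}\label{thm:P}
For $1\le j\le l$, let $W_j$ be a finite group acting on a pointed matroid $N_j$. Let $M$ be the parallel connection of $n_1$ copies of $N_1$, \dots, $n_l$ copies of $N_l$, with its action of $\Gamma=\prod_j W_j\wr\Sg{n_j}$. Then
\[
P_M^\Gamma(t)=\eps_-\Bigl(\bigl(\cP_{N_1}^{W_1}\bigr)^{\otimes n_1}\boxtimes\cdots\boxtimes\bigl(\cP_{N_l}^{W_l}\bigr)^{\otimes n_l}\Bigr).
\]
\end{thm}

The second is its counterpart for the inverse polynomial.

\begin{thm}\label{thm:Q}
In the setting of Theorem~\ref{thm:P},
\[
Q_M^\Gamma(t)=\eps_+\Bigl(\bigl(\cQ_{N_1}^{W_1}\bigr)^{\otimes n_1}\boxtimes\cdots\boxtimes\bigl(\cQ_{N_l}^{W_l}\bigr)^{\otimes n_l}\Bigr).
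\]
\end{thm}

Both theorems come from the fact that $L$ is multiplicative under parallel connection. As in~\cite{XZZ}, the main input is the palindromicity of the $Z$-polynomial. Since $K_M(0)$ is Crapo's beta invariant, this fact refines the multiplicativity of that invariant, due to Brylawski~\cite{Bry}. The polynomials $K$ and $L$ are matroid analogues of the relative $g$-polynomial of Braden and MacPherson~\cite{BM} and the local $h$-polynomial of Stanley~\cite{St}. Stapledon~\cite{Sta} showed that those two invariants encode each other, in the setting of lower Eulerian posets, and~\eqref{eq:L} is the corresponding relation here.

For example, let $T_{n,m}$ be the parallel connection of $n$ lines $U_{2,m+1}$, where $m\ge2$. Let $V_{\lambda,\mu}$ be the irreducible representation of $\Sg m\wr\Sg n$ that assigns the partition $\lambda$ to the trivial representation of $\Sg m$ and the partition $\mu$ to its standard representation.

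\begin{cor}\label{cor:lines}
For all $m\ge2$ and $n\ge0$,
\begin{align*}
P_{T_{n,m}}^{\Sg m\wr\Sg n}(t)&=V_{(n),\varnothing}+\sum_{k\ge1}\sum_{i=2k}^nV_{(n-i),(i-2k+2,2^{k-1})}\,t^k,\\
Q_{T_{n,m}}^{\Sg m\wr\Sg n}(t)&=\sum_{k\ge0}\sum_{i=2k}^nV_{(1^{n-i}),(2^k,1^{i-2k})}\,t^k.
\end{align*}
\end{cor}

The case $m=2$ is \cite[Theorems~1.1 and~1.2]{XZZ}. In Section~\ref{sec:examples} we also treat cycles of any length and projective geometries.

Our third result is that the factors in Theorems~\ref{thm:P} and~\ref{thm:Q} are positive, despite the signs in~\eqref{eq:K}. Define polynomials $P_{M,k}^W(t)$ and $Q_{M,k}^W(t)$ by
\[
\cP_M^W=\sum_{k\ge0}P_{M,k}^W(t)\,(\chi_k+\chi_{k-1}),\qquad
\cQ_M^W=\sum_{k\ge0}Q_{M,k}^W(t)\,(\chi_k-\chi_{k-1}).
\]
We write $M\parallel N$ for the parallel connection of $M$ and $N$.

\begin{thm}\label{thm:pos}
Let $W$ act on a pointed matroid $M$. All coefficients of $K_M^W(t)$, $P_{M,k}^W(t)$, and $Q_{M,k}^W(t)$ are honest representations, and $P_{M,0}^W=P_M^W$ and $Q_{M,0}^W=Q_M^W$. If $W'$ acts on a pointed matroid $N$, then
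\begin{equation}\label{eq:two}
P_{M\parallel N}^{W\times W'}(t)=\sum_{k\ge0}t^k\,P_{M,k}^W(t)\boxtimes P_{N,k}^{W'}(t),\qquad
Q_{M\parallel N}^{W\times W'}(t)=\sum_{k\ge0}t^k\,Q_{M,k}^W(t)\boxtimes Q_{N,k}^{W'}(t).
\end{equation}
\end{thm}

In particular, $P_{M\parallel N}-P_MP_N$ and $Q_{M\parallel N}-Q_MQ_N$ have nonnegative coefficients.

Finally, we apply the multiplicativity of $L$ to the zeros of $Z$-polynomials. Proudfoot, Xu, and Young~\cite{PXY} conjectured that all zeros of $Z_M(t)$ are real and negative, and they proved this for projective geometries. Zhang~\cite{Zh} proved it for thagomizer matroids, and Xie and Zhang~\cite{XZ26} proved it for sparse paving matroids. The log-concavity conjectures for $P$ and $Q$ were recently disproved by Cheng and Liu~\cite{CL} and by Badalov~\cite{Ba}, who deleted points from projective geometries. As explained in~\cite{XZ26}, the examples of Cheng and Liu have real-rooted $Z$-polynomials. We show that the conjecture fails when two projective geometries are attached to a thagomizer matroid at the element common to its triangles.

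\begin{thm}\label{thm:Z}
For every prime power $q$ there is a constant $\alpha>0$ such that, for all sufficiently large $b$ and $n=\lfloor2\alpha q^b\rfloor$, the $Z$-polynomial of the $\mathbb F_q$-representable matroid
\[
T_n\parallel\PG(b,q)\parallel\PG(b,q)
\]
has a nonreal zero.
\end{thm}

Large parallel connections were used by Sokal~\cite{So} to produce complex zeros of chromatic polynomials. Our argument proceeds instead through a scaling limit and the asymptotics of Bessel functions. It does not exhibit a smallest counterexample, and it leaves the graphic case open.

Section~\ref{sec:prelim} fixes notation and rewrites the equivariant invariants as matrices. Section~\ref{sec:parallel} describes the flats of a parallel connection that are fixed by a group element. Theorems~\ref{thm:P} and~\ref{thm:Q} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} contains the examples, including Corollary~\ref{cor:lines}. Sections~\ref{sec:pos} and~\ref{sec:zeros} prove Theorems~\ref{thm:pos} and~\ref{thm:Z}.

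\section{Preliminaries}\label{sec:prelim}

\subsection{Characters and tensor powers}

Representations are complex and finite-dimensional. For $A\in\VRep(W)[x,y]$ and $w\in W$, let $\tr_wA\in\mathbb C[x,y]$ be obtained by taking the trace of $w$ on each coefficient. If $A$ is split into an even and an odd part, $\str_wA$ denotes the trace on the even part minus the trace on the odd part. With the parities chosen in the introduction,
\begin{equation}\label{eq:parity}
(\str_w\cP_M^W)(x,y)=(\tr_w\cP_M^W)(-x,-y),\qquad
\str_w\cQ_M^W=(-1)^{d(M)}\tr_w\cQ_M^W.
\end{equation}

Let $\gamma\in W\wr\Sg n$. For each cycle $c$ of the underlying permutation, let $|c|$ be its length and let $w_c\in W$ be the corresponding cycle product. If $A$ has honest coefficients, its tensor power with the Koszul sign rule satisfies
\begin{equation}\label{eq:power}
(\str_\gamma A^{\otimes n})(x,y)=\prod_c(\str_{w_c}A)(x^{|c|},y^{|c|}).
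\end{equation}
For virtual $A$ we use~\eqref{eq:power} as the definition, converting supertraces to traces as in~\eqref{eq:parity}. Theorem~\ref{thm:pos} will show that $\cP_M^W$ and $\cQ_M^W$ are always honest.

We will also use the Clebsch--Gordan formula
\begin{equation}\label{eq:CG}
\chi_i\chi_j=\sum_{k=0}^{\min\{i,j\}}t^k\chi_{i+j-2k}.
\end{equation}

\subsection{Equivariant Kazhdan--Lusztig and \texorpdfstring{$Z$}{Z}-polynomials}

Let $W$ act on a loopless matroid $M$ with ground set $E$ and lattice of flats $\cL(M)$. We omit $W$ from the notation when it is trivial. We need the following known facts.

In rank zero, $P_M^W=Q_M^W=Z_M^W=\one$. In positive rank, $P_M^W$ and $Q_M^W$ have degree less than $\frac12\rk M$, the polynomial
\begin{equation}\label{eq:Zdef}
Z_M^W(t)=\sum_{[F]\in\cL(M)/W}t^{\rk F}\Ind_{W_F}^WP_{M/F}^{W_F}(t)
\end{equation}
is palindromic of degree $\rk M$, and
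\begin{equation}\label{eq:inv}
\sum_{[F]\in\cL(M)/W}(-1)^{\rk F}\Ind_{W_F}^W\bigl(Q_{M|F}^{W_F}(t)\otimes P_{M/F}^{W_F}(t)\bigr)=0.
\end{equation}
See \cite[Section~4, especially Corollary~4.5 and Proposition~4.6]{Pr}. These properties determine the three polynomials.

\begin{thm}[{\cite[Theorem~1.3(1) and the discussion after Theorem~1.5]{BHMPW}}]\label{thm:honest}
The coefficients of $P_M^W(t)$ and $Q_M^W(t)$ are honest representations of $W$.
\end{thm}

We work with one element $w\in W$ at a time, which is a standard device. The trace of $w$ on an orbit sum $\sum_{[F]}\Ind_{W_F}^WA_F$ equals $\sum_F\tr_wA_F$, where $F$ now runs over the flats fixed by $w$. Let $\cL(M)^w$ be the poset of these flats, with ranks still measured in $M$. Define matrices indexed by $\cL(M)^w$ by
\[
\begin{aligned}
\zeta_{FG}&=1,&\sP_{FG}&=\tr_wP_{(M|G)/F}^{W_F\cap W_G}(t),\\
\sZ_{FG}&=\tr_wZ_{(M|G)/F}^{W_F\cap W_G}(t),\qquad&
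\sQ_{FG}&=(-1)^{\rk G-\rk F}\tr_wQ_{(M|G)/F}^{W_F\cap W_G}(t)
\end{aligned}
\]
for $F\subseteq G$. All matrices in this paper have zero entries when $F\not\subseteq G$. Set
\[
\overline A_{FG}(t)=t^{\rk G-\rk F}A_{FG}(t^{-1}).
\]
This involution respects matrix products, including products of rectangular blocks. Applying the facts above to every minor $(M|G)/F$ gives
\begin{equation}\label{eq:matrix}
\sZ=\overline\zeta\,\sP,\qquad\overline{\sZ}=\sZ,\qquad\sQ=\sP^{-1}.
\end{equation}

Now let $M$ be pointed. For $a,a'\in\{0,1\}$, write $A_{aa'}$ for the block of $A$ with rows in $\cL_a(M)^w$ and columns in $\cL_{a'}(M)^w$. Since $A_{10}=0$, the identities~\eqref{eq:matrix} hold separately for the two diagonal blocks.

\begin{lem}\label{lem:unique}
Let $A$ be a matrix over $\mathbb C[t]$ indexed by $\cL_a(M)^w$. Suppose that $A_{FF}=1$, that $\deg A_{FG}<\frac12(\rk G-\rk F)$ for $F\subsetneq G$, and that $\overline\zeta_{aa}A$ is fixed by the bar involution. Then $A=\sP_{aa}$.
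\end{lem}
\begin{proof}
The block $\sP_{aa}$ has these properties. The last one expresses $A_{FG}-\overline A_{FG}$ through the entries $A_{HG}$ with $F\subsetneq H$, and the degree bound recovers $A_{FG}$ from this difference. The lemma follows by induction on $\rk G-\rk F$.
\end{proof}

\section{Parallel connections under the action of a wreath product}\label{sec:parallel}

Let $M_1,\dots,M_n$ be pointed matroids whose ground sets $E_i$ meet pairwise in the common base point $e$. Their parallel connection $M$ is the pointed matroid on $E=\bigcup_iE_i$ whose flats are the sets $F$ such that each $F\cap E_i$ is a flat of $M_i$. Thus, for $a\in\{0,1\}$,
\begin{equation}\label{eq:flats}
\cL_a(M)\cong\prod_i\cL_a(M_i),\qquad
\rk F-a=\sum_i\bigl(\rk(F\cap E_i)-a\bigr)\quad\text{for }F\in\cL_a(M).
\end{equation}
In particular, $d(M)=\sum_id(M_i)$. If every $M_i$ is representable over a given field, then so is $M$. See \cite[Sections~7.1 and~11.4]{Ox}. For $n=0$ we take $M$ to be the single point $e$.

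Let $M$ and $\Gamma$ be as in Theorem~\ref{thm:P}, and fix $\gamma\in\Gamma$. In each cycle $c$ of $\gamma$ on the set of pieces, choose one piece $M_c$. Then $\gamma^{|c|}$ acts on $M_c$ by the cycle product $w_c$. We mark the matrices of $(M_c,w_c)$ with a superscript $c$, and leave those of $(M,\gamma)$ unmarked.

\begin{lem}\label{lem:blocks}
For $a\in\{0,1\}$, sending $F$ to its intersections $F_c$ with the chosen pieces gives a poset isomorphism $\cL_a(M)^\gamma\cong\prod_c\cL_a(M_c)^{w_c}$, and
\begin{equation}\label{eq:rank}
\rk F-a=\sum_c|c|\,(\rk F_c-a).
\end{equation}
Under this isomorphism, the diagonal blocks are Kronecker products:
\[
\sP_{aa}(t)=\bigotimes_c\sP^c_{aa}(t^{|c|}),\qquad
\sQ_{aa}(t)=\bigotimes_c\sQ^c_{aa}(t^{|c|}),\qquad
\sZ_{aa}(t)=\bigotimes_c\sZ^c_{aa}(t^{|c|}).
\]
\end{lem}
\begin{proof}
A flat is fixed by $\gamma$ exactly when, for each $c$, its intersections with the pieces of $c$ are $F_c,\gamma F_c,\dots,\gamma^{|c|-1}F_c$ and $\gamma^{|c|}F_c=F_c$. Together with~\eqref{eq:flats}, this proves the first assertion.

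By~\eqref{eq:rank}, the operation $(A^c)_c\mapsto\bigotimes_cA^c(t^{|c|})$ commutes with the bar involution. It also respects products and sends $(\zeta^c_{aa})_c$ to $\zeta_{aa}$. If $F\subsetneq G$, then $\sP^c_{F_cG_c}(t^{|c|})$ has degree at most $\frac12|c|(\rk G_c-\rk F_c)$, with strict inequality for at least one $c$. Hence $\bigotimes_c\sP^c_{aa}(t^{|c|})$ satisfies the hypotheses of Lemma~\ref{lem:unique} and equals $\sP_{aa}$. The other two formulas follow from~\eqref{eq:matrix}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:P} and~\ref{thm:Q} by comparing \texorpdfstring{$Z$}{Z}-polynomials}\label{sec:proof}

The polynomials we want are the $(\varnothing,E)$ entries of the off-diagonal blocks, and these blocks are not Kronecker products in general. We first show that they are controlled by a matrix that can be written in terms of the diagonal blocks.

Let $W$ act on any pointed matroid $M$, and fix $w\in W$. For $F\in\cL_0(M)^w$ and $G\in\cL_1(M)^w$ with $F\subseteq G$, let $N$ be the pointed matroid $(M|G)/F$, and put
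\[
\sK_{FG}=(-1)^{d(N)}\tr_wK_N^{W_F\cap W_G},\qquad
\sL_{FG}(x,y)=(-1)^{d(N)}\tr_wL_N^{W_F\cap W_G}.
\]
The entry $\sL_{FG}$ is homogeneous in $x,y$ of degree $d(N)=\rk G-\rk F-1$. Since $(1-t)\,t^i\chi_{d-2i}(1,t)=t^i-t^{d+1-i}$, definition~\eqref{eq:L} gives
\begin{equation}\label{eq:KL}
\eps_+(\sL)=\sK,\qquad(1-t)\,\sL(1,t)=\sK-\overline{\sK}.
\end{equation}
Let $\sJ$ be the matrix of the same shape with $\sJ_{FG}=1$ if $G=\cl(F\cup e)$, and $\sJ_{FG}=0$ otherwise. Note that $\cl(F\cup e)$ is fixed by $w$ and has rank $\rk F+1$.

\begin{prop}\label{prop:key}
We have
\begin{gather}
\sP_{01}=\sP_{00}\sK,\qquad\sQ_{01}=-\sK\sQ_{11},\label{eq:PQ01}\\
\sZ_{01}=\sZ_{00}\sK+t\,\sJ\sZ_{11},\label{eq:Z01}\\
\sZ_{00}\,\sL(1,t)=\sJ\sZ_{11}.\label{eq:ZL}
\end{gather}
\end{prop}
\begin{proof}
Definition~\eqref{eq:K} says that $\sK=-\sQ_{01}\sP_{11}$. The off-diagonal block of $\sQ\sP=I$ then gives $\sK=\sQ_{00}\sP_{01}$. These two expressions are equivalent to~\eqref{eq:PQ01}.

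A flat containing $e$ contains $F$ if and only if it contains $\cl(F\cup e)$. Hence $\zeta_{01}=\sJ\zeta_{11}$. Since $\overline{\sJ}=t\sJ$, we obtain
\[
\sZ_{01}=\overline\zeta_{00}\sP_{01}+\overline\zeta_{01}\sP_{11}
=\overline\zeta_{00}\sP_{00}\sK+t\,\sJ\,\overline\zeta_{11}\sP_{11},
\]
which is~\eqref{eq:Z01}. Applying the bar involution to it gives $\sZ_{01}=\sZ_{00}\overline{\sK}+\sJ\sZ_{11}$. Subtracting, we find $\sZ_{00}(\sK-\overline{\sK})=(1-t)\sJ\sZ_{11}$, and~\eqref{eq:ZL} follows from~\eqref{eq:KL}.
\end{proof}

We return to the parallel connection $M$ and the element $\gamma\in\Gamma$ of Section~\ref{sec:parallel}.

\begin{prop}\label{prop:mult}
We have $\sL(x,y)=\bigotimes_c\sL^c(x^{|c|},y^{|c|})$.
\end{prop}
\begin{proof}
The flat $\cl(F\cup e)$ is obtained by adding $e$ and closing in each piece, so $\sJ=\bigotimes_c\sJ^c$. The matrix $\sZ_{00}$ is unitriangular, so~\eqref{eq:ZL} and Lemma~\ref{lem:blocks} give
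\[
\sL(1,t)=\sZ_{00}^{-1}\sJ\sZ_{11}=\bigotimes_c\sL^c(1,t^{|c|}).
\]
By~\eqref{eq:rank}, the $(F,G)$ entries on both sides of the asserted identity are homogeneous of degree $\rk G-\rk F-1$. They agree at $x=1$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:P} and~\ref{thm:Q}]
For any pointed matroid with a group action, \eqref{eq:cP}, \eqref{eq:cQ}, and~\eqref{eq:parity} give
\begin{equation}\label{eq:entries}
\str_w\cP_M^W=(\sP_{00}\sL)_{\varnothing E},\qquad
\str_w\cQ_M^W=(\sL\sQ_{11})_{\varnothing E}.
\end{equation}
Apply $\eps_+$ to both identities. By~\eqref{eq:KL} and~\eqref{eq:PQ01}, the right sides become $\sP_{\varnothing E}=\tr_wP_M^W$ and $-\sQ_{\varnothing E}=(-1)^{d(M)}\tr_wQ_M^W$. Since $\eps_+(f(-x,-y))=\eps_-(f)$ and $w$ is arbitrary, we conclude that
\begin{equation}\label{eq:recover}
P_M^W=\eps_-(\cP_M^W),\qquad Q_M^W=\eps_+(\cQ_M^W).
\end{equation}
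For the parallel connection, insert Lemma~\ref{lem:blocks} and Proposition~\ref{prop:mult} into~\eqref{eq:entries}. This yields
\[
(\str_\gamma\cP_M^\Gamma)(x,y)=\prod_c(\str_{w_c}\cP_{M_c})(x^{|c|},y^{|c|}),
\]
where each piece carries its own group, and the same identity holds for $\cQ$. By~\eqref{eq:power}, the tensor products in the two theorems are therefore $\cP_M^\Gamma$ and $\cQ_M^\Gamma$. Now apply~\eqref{eq:recover}.
\end{proof}

\begin{rem}\label{rem:delete}
Theorem~\ref{thm:P} also applies to $2$-sums. Suppose that $\{e\}$ is a flat of $M$ and that $e$ is not a coloop in at least two of the pieces. Then
\[
P_{M\setminus e}^\Gamma=P_M^\Gamma+tP_{M/e}^\Gamma,\qquad Z_{M\setminus e}^\Gamma=Z_M^\Gamma,
\]
by the argument of \cite[Theorem~3.2]{BV} applied to the equivariant deletion formula \cite[Theorem~1.1]{FMV}. Indeed, the correction terms in that formula are indexed by flats $F\not\ni e$ for which $F\cup e$ is a flat. Each term has as a factor the coefficient of $t^{(\rho-1)/2}$ in the equivariant Kazhdan--Lusztig polynomial of $M/(F\cup e)$, where $\rho$ is the rank of this contraction. The contraction is a direct sum over the pieces, and every piece in which $e$ is not a coloop gives a summand of positive rank. Its polynomial thus has degree at most $(\rho-2)/2$, and the coefficient vanishes.
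\end{rem}

\section{Lines, cycles, and projective geometries}\label{sec:examples}

All our invariants depend only on the action of the group on the lattice of flats and on the atom $\cl(e)$. In rank one, $K=L=\one$. We write $s_\lambda$, $h_a$, $e_a$ for the Schur, complete, and elementary symmetric functions.

\begin{proof}[Proof of Corollary~\ref{cor:lines}]
Let $N=U_{2,m+1}$ and $W=\Sg m$, and let $S$ be the standard representation. The $m$ points other than $e$ afford the permutation representation $\one+S$. By~\eqref{eq:inv} we have $Q_N^W=\one+S$, so $K_N^W=S$ and
\[
\cP_N^W=\one+S+S\chi_1,\qquad\cQ_N^W=\one+S\chi_1.
\]
The Frobenius characteristic of the wreath product sends $V_{\lambda,\mu}$ to $s_\lambda[X]s_\mu[Y]$ and turns induction products into products \cite[Chapter~I, Appendix~B]{Mac}. The $a$th tensor powers of the even summands $\one$ and $S$ of $\cP_N^W$ have characteristics $h_a[X]$ and $h_a[Y]$. By Schur--Weyl duality, that of the odd summand $S\chi_1$ has characteristic
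\[
\sum_{\mu\vdash a}s_\mu[Y]\,s_{\mu'}(x,y)=\sum_{2k+j=a}s_{(2^k,1^j)}[Y]\,t^k\chi_j.
\]
In $\cQ_N^W$ the summand $\one$ is also odd, and its $a$th power has characteristic $e_a[X]$. The formula for $Q$ now follows from Theorem~\ref{thm:Q}.

By Theorem~\ref{thm:P}, the coefficient of $t^k$ in $P$ has characteristic
\[
\sum_{i=2k}^nh_{n-i}[X]\sum_{j=0}^{i-2k}(-1)^jh_{i-2k-j}[Y]\,s_{(2^k,1^j)}[Y].
\]
By Pieri's rule, a partition $\lambda$ of $i$ occurs in the $j$th term of the inner sum exactly when
\[
\lambda_1'-(k+j)\in\{0,1\},\qquad\lambda_2'-k\in\{0,1\},\qquad\lambda_3'\le1.
\]
The two possible values of $j$ cancel unless the smaller one is negative. In that case $j=0$ and $\lambda_1'=\lambda_2'=k$. This leaves $\lambda=(i-2k+2,2^{k-1})$ if $k\ge1$, and $\lambda=\varnothing$ if $k=0$.
\end{proof}

Let $C_{m+1}=U_{m,m+1}$ be the matroid of a cycle, with $\Sg m$ permuting the edges other than $e$. Together with Remark~\ref{rem:delete}, the next proposition gives the equivariant Kazhdan--Lusztig polynomial of every simple graph formed by internally disjoint paths between two vertices.

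\begin{prop}\label{prop:cycle}
For $m\ge2$, the Frobenius characteristics of $\cP$ and $\cQ$ are
\begin{align*}
\ch\cP_{C_{m+1}}^{\Sg m}&=\sum_{p=1}^m\ \sum_{0\le2i<p}h_{m-p}\,s_{(2^i,1^{p-2i})}\,t^i\chi_{p-1-2i},\\
\ch\cQ_{C_{m+1}}^{\Sg m}&=\sum_{0\le2i<m}s_{(2^i,1^{m-2i})}\,t^i\chi_{m-1-2i}+\sum_{0\le2i\le m-2}s_{(2^{i+1},1^{m-2-2i})}\,t^i.
\end{align*}
\end{prop}
\begin{proof}
The last sum is $\ch Q_{C_m}^{\Sg m}$, by the formula of Gao, Xie, and Yang~\cite{GXY} for uniform matroids. We have $K_{U_{2,2}}=0$. A Boolean matroid of rank at least two is a parallel connection of copies of $U_{2,2}$, so its equivariant $L$ vanishes by Proposition~\ref{prop:mult}. Only $G=\{e\}$ and $G=E$ therefore contribute to~\eqref{eq:cQ}, and
\[
\cQ_{C_{m+1}}^{\Sg m}=L_{C_{m+1}}^{\Sg m}+Q_{C_m}^{\Sg m}.
\]
By~\eqref{eq:recover}, $K_{C_{m+1}}^{\Sg m}=Q_{C_{m+1}}^{\Sg m}-Q_{C_m}^{\Sg m}$. Restricting from $\Sg{m+1}$ by the branching rule gives $\ch K_{C_{m+1},i}^{\Sg m}=s_{(2^i,1^{m-2i})}$ for $2i<m$, and this also holds for $m=1$. The second formula follows. For the first, note that the flats avoiding $e$ are the subsets of $E\setminus e$ of size $m-p$ with $1\le p\le m$. They have Boolean restriction, for which $P=\one$, and contraction $C_{p+1}$.
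\end{proof}

Fix a prime power $q$, and let $\Pi_b=\PG(b,q)$, of rank $b+1$, with the trivial group. Put
\[
f_{b,k}=\prod_{i=0}^{k-1}(q^{b-i}-1),\qquad\beta_b=f_{b,b}=\prod_{i=1}^b(q^i-1).
\]

\begin{prop}\label{prop:PG}
For $b\ge0$, we have $L_{\Pi_b}=\beta_b\chi_b$ and $\cP_{\Pi_b}=\sum_{k=0}^bf_{b,k}(\chi_k+\chi_{k-1})$.
\end{prop}
\begin{proof}
Every interval of $\cL(\Pi_b)$ is a subspace lattice and has $P=1$, by the symmetry of the Gaussian binomial coefficients. By~\eqref{eq:PQ01}, each $K_{\Pi_k}$ is then a constant. There are $q^{b-k}\qbin bk$ flats of rank $b-k$ avoiding $e$, and their contractions have the lattice of $\Pi_k$. So~\eqref{eq:PQ01} reads
\[
\sum_{k=0}^b(-1)^kq^{b-k}\qbin bkK_{\Pi_k}=1\qquad(b\ge0),
\]
and these equations determine the constants. They are solved by $K_{\Pi_k}=\beta_k$, because
\begin{equation}\label{eq:telescope}
q^{b-k}\qbin bk\beta_k=q^{b-k}f_{b,k}=f_{b,k}+f_{b,k+1},
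\end{equation}
with $f_{b,0}=1$ and $f_{b,b+1}=0$. Finally, \eqref{eq:telescope} is the coefficient of $\chi_k$ in $\cP_{\Pi_b}$.
\end{proof}

\section{Positivity}\label{sec:pos}

We deduce positivity from Theorem~\ref{thm:honest} by attaching a projective geometry to $M$, chosen so as to isolate one coefficient.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Write $\psi_k^\pm=\chi_k\pm\chi_{k-1}$. By~\eqref{eq:CG}, $\eps_+(\chi_i\chi_j)=\sum_{k=0}^{\min\{i,j\}}t^k$ for $i,j\ge-1$. Taking differences in $i$ and $j$, and then replacing $(x,y)$ by $(-x,-y)$, we get
\[
\eps_+(\psi_i^-\psi_j^-)=\delta_{ij}t^i,\qquad\eps_-(\psi_i^+\psi_j^+)=\delta_{ij}t^i\qquad(i,j\ge0).
\]
Thus Theorems~\ref{thm:P} and~\ref{thm:Q} imply~\eqref{eq:two}. The case $j=0$ and~\eqref{eq:recover} give $P_{M,0}^W=P_M^W$ and $Q_{M,0}^W=Q_M^W$.

Let $d=d(M)$, fix $i$ with $0\le2i\le d$, and put $b=d-2i$. Let $M'=M\parallel\Pi_b$, with $W$ acting trivially on $\Pi_b$. Its rank is $2(d-i)+1$. Propositions~\ref{prop:mult} and~\ref{prop:PG} give $L_{M'}^W=\beta_b\chi_bL_M^W$. Comparing coefficients of $\chi_0$ by means of~\eqref{eq:CG}, we find
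\[
K_{M',d-i}^W=\beta_bK_{M,i}^W.
\]
In the sum~\eqref{eq:K} for $M'$, every term indexed by a proper flat has degree at most $\frac12(\rk M'-2)<d-i$. Hence $\beta_bK_{M,i}^W=[t^{d-i}]Q_{M'}^W(t)$, which is honest by Theorem~\ref{thm:honest}. Since $\beta_b>0$, the representation $K_{M,i}^W$ is honest.

By~\eqref{eq:cQ}, the coefficient of each $\chi_j$ in $\cQ_M^W$ is now honest. So is $Q_{M,k}^W$, which is the sum of these coefficients over $j\ge k$.

Finally, let $b\ge0$ be arbitrary. By~\eqref{eq:two} and Proposition~\ref{prop:PG},
\[
\frac1{\beta_b}P_{M\parallel\Pi_b}^W(t)=\sum_{k=0}^b\frac{t^k}{\beta_{b-k}}\,P_{M,k}^W(t).
\]
Every irreducible representation has nonnegative multiplicity in every coefficient of the left side. As $q\to\infty$ through prime powers, the right side tends to $t^bP_{M,b}^W(t)$. Thus $P_{M,b}^W(t)$ has honest coefficients.
\end{proof}

\begin{rem}
It follows from~\eqref{eq:CG} that $\psi_i^+\psi_j^+=\sum_{k=|i-j|}^{i+j}t^{\lfloor(i+j-k)/2\rfloor}\psi_k^+$. Hence, for any number of pieces, Theorem~\ref{thm:P} expresses the ordinary Kazhdan--Lusztig polynomial through the polynomials $P_{N_j,k}$ without subtraction. As an example of~\eqref{eq:two}, Proposition~\ref{prop:cycle} gives $\cP_{C_4}=(1+2t)+2\psi_1^+ +\psi_2^+$. Therefore $P_{C_4\parallel C_4}=(1+2t)^2+4t+t^2=1+8t+5t^2$, which agrees with $P_{C_6}-t$, as Remark~\ref{rem:delete} requires.
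\end{rem}

\section{Nonreal zeros of \texorpdfstring{$Z$}{Z}-polynomials}\label{sec:zeros}

In this section all groups are trivial. We write the $Z$-polynomial of a parallel connection as an integral, pass to a limit along the matroids of Theorem~\ref{thm:Z}, and show that the limit violates Laguerre's inequality.

\subsection{An integral formula}

By palindromicity, there is a polynomial $\tZ_M$ with $\tZ_M(p+p^{-1})=p^{-\rk M}Z_M(p^2)$. The polynomial $Z_M$ has nonnegative coefficients and constant term $1$, so its real zeros are negative. Consequently,
\begin{equation}\label{eq:imag}
\text{if $Z_M$ is real-rooted, then all zeros of $\tZ_M$ lie on the imaginary axis.}
\end{equation}

Define Chebyshev polynomials by $U_j(z+z^{-1})=\chi_j(z,z^{-1})$. They are orthonormal for the measure $d\sigma(v)=\frac1{2\pi}\sqrt{4-v^2}\,dv$ on $[-2,2]$, and $|U_j|\le j+1$ there. For a pointed matroid $M$, define a polynomial $R_M(u,v)$ by
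\[
R_M(u,z+z^{-1})=\sum_{F\in\cL_0(M)}\tZ_{M|F}(u)\,L_{M/F}(z,z^{-1}).
\]

\begin{prop}\label{prop:integral}
We have $R_{M\parallel N}=R_MR_N$ and $R_M(u,-u)=\tZ_{M/\cl(e)}(u)$. Moreover,
\begin{equation}\label{eq:integral}
\tZ_M(u)=uR_M(u,-u)+\int\frac{R_M(u,v)-R_M(u,-u)}{u+v}\,d\sigma(v).
\end{equation}
\end{prop}
\begin{proof}
Multiplicativity follows from Lemma~\ref{lem:blocks} and Proposition~\ref{prop:mult}. Put $t=p^2$ and $u=p+p^{-1}$. The $(\varnothing,E)$ entry of~\eqref{eq:ZL}, divided by $p^{d(M)}$, is the identity $R_M(u,-u)=\tZ_{M/\cl(e)}(u)$.

Write $R_M(u,-v)=\sum_jc_j(u)U_j(v)$. Explicitly, $c_j(u)$ is the sum of $(-1)^jK_{M/F,i}\tZ_{M|F}(u)$ over the pairs $(F,i)$ with $d(M/F)-2i=j$. The $(\varnothing,E)$ entry of~\eqref{eq:Z01}, divided by $p^{d(M)+1}$, is therefore
\[
\tZ_M(u)=\sum_jc_j(u)\bigl(p^{-j-1}+pU_j(u)\bigr)=\sum_jc_j(u)U_{j+1}(u).
\]
Now $U_{j+1}(u)=uU_j(u)-U_{j-1}(u)$, and
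\[
U_{j-1}(u)=\int\frac{U_j(u)-U_j(v)}{u-v}\,d\sigma(v).
\]
The last identity holds for $j=0,1$, and both sides satisfy the Chebyshev recurrence because $\int U_j\,d\sigma=0$ for $j\ge1$. Substituting these two identities and changing $v$ to $-v$ gives~\eqref{eq:integral}.
\end{proof}

A triangle has $R=2u+v$, so $R_{T_n}=(2u+v)^n$. For instance, \eqref{eq:integral} gives $\tZ_{T_3}=u^4+7u^2+1$, that is, $Z_{T_3}=1+11t+21t^2+11t^3+t^4$.

Let $H_m$ denote $\tZ$ for the projective geometry of rank $m$ over $\mathbb F_q$, so that $H_m(p+p^{-1})=p^{-m}\sum_i\qbin mip^{2i}$. Proposition~\ref{prop:PG} and~\eqref{eq:telescope} give
\begin{equation}\label{eq:RPG}
R_{\Pi_b}(u,v)=\sum_{k=0}^bq^{b-k}f_{b,k}H_{b-k}(u)U_k(v).
\end{equation}

\subsection{A scaling limit}

Fix $q$. For $\alpha>0$, define
\[
\Theta(s,v)=\sum_{k\ge0}q^{-k(k+1)/2}s^kU_k(v),\qquad
\Phi_\alpha(s)=\int\exp(\alpha sv)\,\Theta(s,v)^2\,d\sigma(v).
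\]
Since $(k+1)q^{-k(k+1)/2}=O(1/k!)$, the function $\Phi_\alpha$ is entire of exponential type. Also $\Phi_\alpha(0)=1$.

\begin{lem}\label{lem:limit}
Let $n=\lfloor2\alpha q^b\rfloor$, $M=T_n\parallel\Pi_b\parallel\Pi_b$, and $u=q^b/s$. As $b\to\infty$,
\[
\frac{u\,\tZ_M(u)}{(2u)^n(qu)^{2b}}\longrightarrow\Phi_\alpha(s),
\]
uniformly for $s$ in compact subsets of $\mathbb C\setminus\{0\}$.
\end{lem}
\begin{proof}
All estimates are uniform for $s$ in such a compact set and $v\in[-2,2]$. Write $u=p+p^{-1}$ with $|p|\le1$. Then $t=p^2=O(q^{-2b})$. Since $\qbin mi\le q^{mi}$,
\[
\frac{H_m(u)}{u^m}=(1+t)^{-m}\sum_i\qbin mit^i\longrightarrow1
\]
uniformly for $0\le m\le b$. By~\eqref{eq:RPG},
\[
\frac{R_{\Pi_b}(u,v)}{(qu)^b}=\sum_{k=0}^bq^{-k}\Bigl(\prod_{i=0}^{k-1}(q^{-i}-q^{-b})\Bigr)\frac{H_{b-k}(u)}{u^{b-k}}\,s^kU_k(v).
\]
The product in parentheses is positive, is at most $q^{-k(k-1)/2}$, and tends to this value. By dominated convergence the sum tends to $\Theta(s,v)$. Also $(1+v/(2u))^n\to\exp(\alpha sv)$. Hence
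\[
\frac{R_M(u,v)}{(2u)^n(qu)^{2b}}\longrightarrow\exp(\alpha sv)\,\Theta(s,v)^2.
\]
For $|u|>2$, formula~\eqref{eq:integral} can be written as
\[
u\,\tZ_M(u)=\int\frac u{u+v}\,R_M(u,v)\,d\sigma(v)+R_M(u,-u)\Bigl(u^2-\int\frac u{u+v}\,d\sigma(v)\Bigr).
\]
After division by $(2u)^n(qu)^{2b}$, the first term tends to $\Phi_\alpha(s)$. The second is $O(2^{-n})$, because $R_M(u,-u)=u^nH_b(u)^2$ and $u^2=O(q^{2b})$.
\end{proof}

\subsection{Zeros of the limit function}

Let $J_m$ be the Bessel function of integer order $m$. We use the classical identities
\begin{gather}
\frac1\pi\int_0^\pi\exp(\ii\xi\cos\theta)\cos m\theta\,d\theta=\ii^mJ_m(\xi),\label{eq:B1}\\
J_{m-1}(\xi)+J_{m+1}(\xi)=\frac{2m}\xi J_m(\xi),\qquad J_{m-1}(\xi)-J_{m+1}(\xi)=2J_m'(\xi),\label{eq:B2}
\end{gather}
and the following asymptotics as $\nu\to\infty$, in which $m$ is fixed and $c_0$ is a positive constant:
\begin{equation}\label{eq:B3}
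\begin{gathered}
\sqrt{\pi\nu/2}\,J_m(\nu)=\cos\Bigl(\nu-\frac{m\pi}2-\frac\pi4\Bigr)+o(1),\\
J_\nu(\nu)\sim c_0\nu^{-1/3},\qquad J_\nu'(\nu)=O(\nu^{-2/3}).
\end{gathered}
\end{equation}
See \cite[9.1.21, 9.1.27, 9.2.1, 9.3.31, and 9.3.33]{AS}. We need a crude bound that is uniform in the order.

\begin{lem}\label{lem:bessel}
For integers $\nu\ge1$ and $m$, put
\[
Y_m=\nu^{1/3}J_{\nu+m}(\nu),\qquad D_m=\nu^{2/3}\bigl(J_{\nu+m+1}(\nu)-J_{\nu+m}(\nu)\bigr).
\]
There is an absolute constant $C$ such that $|Y_m|$, $|D_m|$, and $\nu^{1/2}|J_m(\nu)|$ are at most $C\,5^{|m|}|m|!$. For fixed $m$, we have $Y_m\to c_0$ as $\nu\to\infty$.
\end{lem}
\begin{proof}
By the definitions and~\eqref{eq:B2},
\[
D_0=-\nu^{2/3}J_\nu'(\nu),\qquad Y_{m+1}=Y_m+\nu^{-1/3}D_m,\qquad D_m=D_{m-1}+2m\nu^{-2/3}Y_m.
\]
Thus $Y_0$ and $D_0$ are bounded by~\eqref{eq:B3}, and moving $m$ one step away from $0$ multiplies $\max\{|Y_m|,|D_m|\}$ by at most $5(|m|+1)$. The bound on $J_m(\nu)$ follows in the same way from~\eqref{eq:B2}, starting at $m=0,\pm1$. The limit follows from $Y_0\to c_0$ and $Y_{m+1}-Y_m=\nu^{-1/3}D_m$.
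\end{proof}

The idea of the next proof is that, near $\xi=\nu$, the function $J_\nu(\xi)$ is larger than $J_0(\xi)$ but has much smaller curvature. Their sum is then positive and sharply convex at a trough of $J_0$, which is impossible for a function of exponential type with only real zeros.

\begin{prop}\label{prop:zero}
For some $\alpha>0$, the function $\Phi_\alpha$ has a zero off the imaginary axis.
\end{prop}
\begin{proof}
Put $\varphi(\xi)=\Phi_\alpha(\ii\xi/(2\alpha))$. If all zeros $\xi_l$ of $\varphi$ are real, Hadamard's factorization theorem gives Laguerre's inequality
\begin{equation}\label{eq:laguerre}
\Bigl(\frac{\varphi'}\varphi\Bigr)'(\xi)=-\sum_l\frac1{(\xi-\xi_l)^2}\le0
\end{equation}
at every real $\xi$ with $\varphi(\xi)\ne0$. We find $\alpha$ and $\xi$ for which this fails.

With $v=2\cos\theta$, we have $U_jU_k\,d\sigma=\frac1\pi\bigl(\cos(j-k)\theta-\cos(j+k+2)\theta\bigr)d\theta$ on $[0,\pi]$. By~\eqref{eq:B1},
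\[
\varphi(\xi)=\sum_{j,k\ge0}q^{-j(j+1)/2-k(k+1)/2}\Bigl(\frac\xi{2\alpha}\Bigr)^{j+k}
\Bigl((-1)^jJ_{j-k}(\xi)+(-1)^{j+k}J_{j+k+2}(\xi)\Bigr).
\]
Let $a$ be a positive even integer, and set $\nu=2a+2$ and $2\alpha=\nu q^{-a-1/2}$. Shifting $j$ and $k$ by $a$, we obtain
\begin{equation}\label{eq:AB}
\varphi(\xi)=q^{a^2}(\xi/\nu)^{2a}\bigl(A(\xi)+B(\xi)\bigr),
\end{equation}
where
\begin{align*}
A(\xi)&=\sum_{j,k\ge-a}(-1)^jq^{-(j^2+k^2)/2}(\xi/\nu)^{j+k}J_{j-k}(\xi),\\
B(\xi)&=\sum_{j,k\ge-a}(-1)^{j+k}q^{-(j^2+k^2)/2}(\xi/\nu)^{j+k}J_{\nu+j+k}(\xi).
\end{align*}
Since $\pi$ is irrational, we may let $a\to\infty$ along even integers for which $\nu-\pi/4\to\pi$ modulo $2\pi$. For fixed $m$, \eqref{eq:B3} and the identity $4J_m''=J_{m-2}-2J_m+J_{m+2}$ then give
\[
\sqrt{\pi\nu/2}\,J_m(\nu)\to-\cos(m\pi/2),\qquad\sqrt{\pi\nu/2}\,J_m''(\nu)\to\cos(m\pi/2).
\]

We differentiate $A$ and $B$ termwise at $\xi=\nu$. The bounds of Lemma~\ref{lem:bessel} for $|m|\le|j|+|k|+2$, multiplied by any polynomial in $j,k$, are summable against $q^{-(j^2+k^2)/2}$. So we may also take limits termwise. The terms in which $(\xi/\nu)^{j+k}$ is differentiated contribute $O(\nu^{-4/3})$ in total. By~\eqref{eq:B2}, both $J_{\nu+m}'(\nu)$ and $J_{\nu+m}''(\nu)$ are $\nu^{-2/3}$ times fixed linear combinations of $D_{m-2},\dots,D_{m+1}$. Hence
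\[
A(\nu),\,A'(\nu)=O(\nu^{-1/2}),\qquad B'(\nu),\,B''(\nu)=O(\nu^{-2/3}).
\]
For the two remaining quantities, set
\[
\vartheta(q)=\sum_{j\in\mathbb Z}(-1)^jq^{-j^2/2}=\prod_{l\ge1}(1-q^{-l})(1-q^{1/2-l})^2>0,
\]
where the equality is Jacobi's triple product identity. Then $\nu^{1/3}B(\nu)\to c_0\vartheta(q)^2$, and
\[
\sqrt{\pi\nu/2}\,A''(\nu)\to\sum_{j,k\in\mathbb Z}(-1)^jq^{-(j^2+k^2)/2}\cos\frac{(j-k)\pi}2
=\operatorname{Re}\Bigl(\sum_{j\in\mathbb Z}(-\ii)^jq^{-j^2/2}\Bigr)^2=\vartheta(q^4)^2.
\]
Thus $g=A+B$ satisfies
\[
g(\nu)\sim c_1\nu^{-1/3},\qquad g'(\nu)=O(\nu^{-1/2}),\qquad g''(\nu)\sim c_2\nu^{-1/2},
\]
with positive constants $c_1,c_2$ depending only on $q$. By~\eqref{eq:AB}, for large $a$ in our sequence we have $\varphi(\nu)\ne0$ and
\[
\Bigl(\frac{\varphi'}\varphi\Bigr)'(\nu)=\frac{g''(\nu)}{g(\nu)}-\Bigl(\frac{g'(\nu)}{g(\nu)}\Bigr)^2-\frac{2a}{\nu^2}
=\Bigl(\frac{c_2}{c_1}+o(1)\Bigr)\nu^{-1/6}>0.
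\]
For the corresponding $\alpha$, inequality~\eqref{eq:laguerre} fails, so $\varphi$ has a nonreal zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Fix $\alpha$ as in Proposition~\ref{prop:zero}, and choose a closed disc centered at a zero of $\Phi_\alpha$ and disjoint from the imaginary axis. Let $M$ be as in Lemma~\ref{lem:limit}. By that lemma and Hurwitz's theorem, for all sufficiently large $b$ the disc contains a point $s$ with $\tZ_M(q^b/s)=0$. The number $q^b/s$ is not on the imaginary axis, so $Z_M$ has a nonreal zero by~\eqref{eq:imag}.
\end{proof}

\end{document}
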